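\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zh}{\Z[\tfrac12]}

\title{Cycles of Every Length in Automorphism Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $m \geq 1$, we construct a virtually cyclic group $G$ such that $\Aut^n(G) \cong G$ exactly when $m$ divides $n$.
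This answers the question of periodic automorphism towers for infinite groups.
More generally, every self-map of a set is the action of $\Aut$ on some family of pairwise non-isomorphic groups.
These can be taken finitely generated if the set is countable, and virtually cyclic if it is finite.

We also prove that the mechanism behind our examples accounts for all non-trivial cycles through centreless hyperbolic groups.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The infinite dihedral group is isomorphic to its own automorphism group, although it has outer automorphisms.
If we view it as the group of maps $x \mapsto \pm x + k$ with $k \in \Z$, its automorphisms are the conjugations by such maps with $k \in \frac12 \Z$, and a change of scale identifies the two groups.
The \emph{automorphism tower}
\begin{equation*}
 G, \quad \Aut(G), \quad \Aut^2(G) = \Aut(\Aut(G)), \quad \ldots
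\end{equation*}
of this group thus grows at every finite step, while its isomorphism type stays the same.

The classical theory asks whether a tower stops growing.
Wielandt~\cite{wielandt} proved that the tower of a finite centreless group stops after finitely many steps.
If the tower is continued transfinitely, it stops for centreless polycyclic groups by Hulse~\cite{hulse}, for all centreless groups by Thomas~\cite{thomas}, and for all groups by Hamkins~\cite{hamkins}.
These theorems leave open whether the isomorphism type can move and then come back.
Is there a group $G$ with $\Aut(G) \not\cong G$, but $\Aut^m(G) \cong G$ for some $m \geq 2$?
This question has its roots in Scott's book~\cite{scott} and was posed by Thomas~\cite{thomasMO}, for finite as well as for infinite groups.

The finite case has received the most attention.
Finite groups isomorphic to their automorphism groups were studied by Cutolo~\cite{cutolo} and Ochoa~\cite{ochoa}, among others, and the recent preprint~\cite{finite} shows that no finite group lies on a cycle of length greater than one.
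We are not aware of an answer for infinite groups in the literature.

We show here that the answer changes as soon as one leaves the finite groups: every $m \geq 1$ is the exact period of a soluble, centreless, virtually cyclic group.
The idea is to glue the infinite dihedral group to a rigid finite group along a common quotient of order $2q$, with $q$ odd.
The change of scale from the first paragraph then leaves a trace, because it divides the gluing parameter by $2$ modulo $q$.

We go on to show that cycles are only one instance of a general fact.
Given any map $f : X \to X$, there are pairwise non-isomorphic groups $G_x$ with $\Aut(G_x) \cong G_{f(x)}$.
They can be chosen virtually cyclic if $X$ is finite, and finitely generated and torsion-free if $X$ is countable.
In the other direction, we prove a version of Wielandt's theorem for centreless virtually cyclic groups: their towers always become periodic.
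Moreover, a centreless hyperbolic group on a cycle is either complete or obtained by gluing as above.

Several ingredients are known.
The tower of the infinite dihedral group is treated in~\cite{hulse}.
Baumslag~\cite{baumslag} obtained non-isomorphic virtually cyclic groups by twisting an action with a unit.
The method of coding normalizer towers as automorphism towers, which we use for infinite $X$, is due to Thomas~\cite{thomas}; see also~\cite{hamkinsthomas}.
The bound in Lemma~\ref{bounded} adapts the proof of Wielandt's theorem given in~\cite[Chapter~9]{isaacs}.

\paragraph{Contents}
Section~\ref{sec:prelim} fixes notation and lists the results that we quote.
Section~\ref{sec:two} works out one example of period two.
In Section~\ref{sec:tools}, we build groups whose towers count modulo $m$, and groups whose towers count down to zero.
These are combined in Section~\ref{sec:main} to prove the existence theorems.
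Section~\ref{sec:hyperbolic} treats hyperbolic groups, and Section~\ref{sec:conclusions} discusses the limits of the results.

\section{Preliminaries} \label{sec:prelim}

\paragraph{Towers}
We call a group $G$ \emph{recurrent} if $\Aut^m(G) \cong G$ for some $m \geq 1$, and the least such $m$ is its \emph{period}.
The isomorphism is an abstract one, and only finite stages of the tower are considered.
A group is \emph{complete} if it is centreless and all its automorphisms are inner.
A centreless group is always identified with its group of inner automorphisms.

\paragraph{Dihedral groups}
For an abelian group $M$, we write $\Dih(M)$ for $M \rtimes \{\pm 1\}$, with elements $(x, \varepsilon)$.
We put
\begin{equation*}
 \Delta = \Dih(\Zh), \qquad \Delta_n = \Dih(2^{-n}\Z) \leq \Delta \quad (n \in \Z).
\end{equation*}
Each $\Delta_n$ is infinite dihedral, and so has no non-trivial finite normal subgroup.

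\paragraph{Affine groups}
Let $M$ be an abelian group without elements of order two, and let $F \leq \Aut(M)$ contain $-1$.
Inside $M \otimes \Zh$, define
\begin{equation*}
 M^+ = \{ v \mid gv - v \in M \text{ for all } g \in F \}.
\end{equation*}
The following computation is standard.

\begin{lemma} \label{affine}
 Let $N$ be the normalizer of $F$ in $\Aut(M)$.
 The group $M \rtimes F$ is centreless.
 If $M$ is characteristic in it, then $\Aut(M \rtimes F) = M^+ \rtimes N$, acting by conjugation.
\end{lemma}
\begin{proof}
 The group $M^+ \rtimes N$ normalizes $M \rtimes F$.
 An element that centralizes $M$ is a translation, and a translation that commutes with $-1$ is zero.
 Hence the action is faithful, and $M \rtimes F$ is centreless.

 Let $\alpha$ be an automorphism.
 Its restriction to $M$ lies in $N$, so we may assume that this restriction is the identity.
 Then $\alpha(0,g) = (c(g), g)$ for a cocycle $c : F \to M$.
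 As $g$ commutes with $-1$, we have $c(g) + g\,c(-1) = c(-1) - c(g)$.
 Thus $c(g) = v - gv$ for $v = \frac12 c(-1)$.
 It follows that $v \in M^+$ and that $\alpha$ is conjugation by $v$.
\end{proof}

In particular, $\Aut(\Delta_n) = \Delta_{n+1}$.

\paragraph{Quoted results}
Apart from Dirichlet's theorem on primes in arithmetic progressions, our virtually cyclic examples need only elementary group theory.
The first of the following results is used for infinite $X$, and the others only in Section~\ref{sec:hyperbolic}.
\begin{enumerate}[label={(F\arabic*)},ref={F\arabic*}]
\item \label{out}
\emph{Outer automorphisms of simple groups}: every group is isomorphic to $\Out(S)$ for a simple group $S$~\cite{dgg}.
For a countable group, $S$ can be taken finitely generated and torsion-free, with exactly two conjugacy classes~\cite{minasyan}.

\item \label{centralizer}
\emph{Centreless towers}: if $G$ is centreless, then so are the groups $G_n = \Aut^n(G)$.
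They form a chain $G_0 \trianglelefteq G_1 \trianglelefteq \cdots$ with $C_{G_n}(G_0) = 1$.
If $G$ is also finite, some $G_n$ is complete.
See~\cite{wielandt} and~\cite[Chapter~9]{isaacs}.

\item \label{fitting}
\emph{The generalized Fitting subgroup}: in a finite group, the product $F^*$ of the Fitting subgroup and all components contains its own centralizer.
Given a subnormal subgroup, each component lies in it or centralizes it.
\cite[Section~6.5]{ks}

\item \label{ends}
\emph{Ends}: an infinite finitely generated group has one end, is virtually cyclic, or has infinitely many ends.
In the second case, it has a largest finite normal subgroup, with quotient $\Z$ or $\Delta_0$.
In the third case, it acts on a tree without inversions and without a proper invariant subtree, with one orbit of edges and finite edge stabilizers.
\cite{scottwall}

\item \label{trees}
\emph{Minimal subtrees}: a group that acts on a tree without inversions, fixing no vertex and no end, has a unique minimal invariant subtree.
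If the group is finitely generated, this subtree has finitely many orbits of edges.
\cite[Section~7]{bass}

\item \label{betti}
\emph{The first $\ell^2$-Betti number} of a finitely generated group with infinitely many ends is finite and positive~\cite{bv}.
Passing to a subgroup of finite index multiplies it by the index~\cite{lueck}.

\item \label{cohopf}
\emph{The co-Hopf property}: a one-ended hyperbolic group is not isomorphic to a proper subgroup of itself.
This is due to Sela~\cite{sela} in the torsion-free case and to Moioli~\cite{moioli} in general.
\end{enumerate}

\section{A crystallographic group has period two} \label{sec:two}

Before turning to the general construction, we describe a single example.
Later sections do not depend on it, but it shows the mechanism with nothing more than linear algebra.

A first attempt might be to place $\Delta_0$ next to a complete group $A$, and to hope that $A$ provides a fixed scale against which the halving can be measured.
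Even if both factors are characteristic, we only get
\begin{equation*}
 \Aut(A \times \Delta_0) = A \times \Delta_1 \cong A \times \Delta_0,
\end{equation*}
because the second factor can be rescaled on its own.
The two parts have to be tied together.
The tie must survive division by $2$, which suggests a congruence modulo an odd number.

Let $W \subseteq \Q^5$ be the space of vectors with coordinate sum zero, and put
\begin{equation*}
 R = W \cap \Z^5, \qquad w = \tfrac15 (4,-1,-1,-1,-1).
\end{equation*}
The symmetric group $S_5$ permutes the coordinates.
A vector $x \in W$ satisfies $gx - x \in R$ for all $g \in S_5$ if and only if its coordinates differ by integers, that is, if and only if $x \in R + \Z w$.
The class of $w$ modulo $R$ has order $5$.

Let $F = S_5 \times \{\pm 1\}$ act on $W \oplus \Q$, where $S_5$ fixes the second summand and $-1$ acts as a scalar on the whole space.
For $u \in (\Z/5)^\times$, define
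\begin{equation*}
 L_u = \{ (x,t) \mid t \in \Z, \ x \in tuw + R \}, \qquad \Gamma_u = L_u \rtimes F.
\end{equation*}

We first determine the isomorphisms between these groups.
The lattice $L_u$ consists of the elements of $\Gamma_u$ that have finitely many conjugates.
An isomorphism $\Gamma_u \to \Gamma_v$ therefore yields a linear map $h$ which normalizes $F$ and sends $L_u$ onto $L_v$.
Conversely, every such $h$ yields an isomorphism.
The summands $W$ and $\Q$ are absolutely irreducible of different dimensions, so $h$ preserves both.
It thus normalizes $S_5$, the kernel of the action on $\Q$.
All automorphisms of $S_5$ are inner, and we conclude that
\begin{equation*}
 h = g \cdot \diag(\lambda, \mu) \qquad \text{with } g \in S_5 \text{ and } \lambda, \mu \in \Q^\times.
\end{equation*}
Both lattices meet $W$ in $R$ and project onto $\Z$, which forces $\lambda, \mu \in \{\pm 1\}$.
For such $h$ we have $h L_u = L_{\lambda \mu u}$.
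Hence $\Gamma_u \cong \Gamma_v$ if and only if $v = \pm u$.
Taking $v = u$ gives $\lambda = \mu$, so $F$ is its own normalizer in $\Aut(L_u)$.

By Lemma~\ref{affine}, we now have $\Aut(\Gamma_u) = L_u^+ \rtimes F$.
Writing $u/2$ for the quotient in $\Z/5$, we calculate:
\begin{align*}
 (x,t) \in L_u^+
 &\iff x \in R + \Z w \ \text{ and } \ (2x, 2t) \in L_u \\
 &\iff 2t \in \Z \ \text{ and } \ x \in 2t \cdot (u/2)\, w + R \\
 &\iff (x, 2t) \in L_{u/2}.
\end{align*}
Doubling the last coordinate commutes with $F$, so $\Aut(\Gamma_u) \cong \Gamma_{u/2}$.
Modulo $5$, we have $1/2 = -2$ and $1/4 = -1$.
Therefore,
\begin{equation*}
 \Aut(\Gamma_1) \cong \Gamma_2 \not\cong \Gamma_1, \qquad \Aut^2(\Gamma_1) \cong \Gamma_1.
\end{equation*}

\begin{remark} \label{crystal}
 The argument applies verbatim with $5$ replaced by any odd $q \geq 3$ and with $w = \frac1q(q-1,-1,\ldots,-1)$.
 It gives a crystallographic group of dimension $q$ whose period is the order of $2$ in $(\Z/q)^\times / \{\pm 1\}$.
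\end{remark}

\section{Clocks and Countdowns} \label{sec:tools}

We need two kinds of behaviour.
In a \emph{clock}, each step of the tower adds one to a residue modulo $m$.
In a \emph{countdown}, each step moves towards a fixed point, at which the tower then remains.
We construct both directly for virtually cyclic groups, and afterwards for subgroups of a fixed group, with normalizers in place of automorphism groups.

\subsection{Virtually Cyclic Groups}

In Section~\ref{sec:two}, only one of the five dimensions moves.
The other four serve to hold the residue $u$ in place, and a finite group can do that as well.

\begin{definition}[$T(\pi,u)$]
 Let $q \geq 3$ be odd and $u \in (\Z/q)^\times$.
 As $2$ is invertible modulo $q$, there is a homomorphism
 \begin{equation*}
  \varphi_u : \Delta \to \Dih(\Z/q), \qquad \varphi_u(x, \varepsilon) = (ux, \varepsilon).
 \end{equation*}
 Given a finite group $A$ and a surjective homomorphism $\pi : A \to \Dih(\Z/q)$, we set
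 \begin{equation*}
  T(\pi, u) = \{ (a,h) \in A \times \Delta_0 \mid \pi(a) = \varphi_u(h) \}.
 \end{equation*}
\end{definition}

This group projects onto both factors and has index $2q$ in $A \times \Delta_0$.
In particular, it is infinite and virtually cyclic.
Rescaling $\Delta_n$ by $2^n$ gives
\begin{equation} \label{rescale}
 \{ (a,h) \in A \times \Delta_n \mid \pi(a) = \varphi_u(h) \} \;\cong\; T(\pi, u/2^n).
\end{equation}

\begin{lemma}[halving] \label{halving}
 Assume that $A$ is complete and that $K = \ker \pi$ has trivial centralizer in $A$.
 Then $T(\pi,u)$ is centreless, and
 \begin{equation*}
  \Aut(T(\pi,u)) \cong T(\pi, u/2).
 \end{equation*}
 Further, $T(\pi,u) \cong T(\pi,v)$ if and only if $v = \pm u$.
\end{lemma}
\begin{proof}
 Both $A$ and $\Delta_0$ are centreless, and hence so is $T(\pi,u)$.

 The kernel of the projection to $\Delta_0$ is $K \times 1$, the largest finite normal subgroup.
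 The kernel of the projection to $A$ is the centralizer of $K \times 1$.
 An isomorphism $T(\pi,u) \to T(\pi,v)$ therefore induces automorphisms of $A$ and of $\Delta_0$, and it is the restriction of their product.
 In other words, it is conjugation by a unique pair $(a,h) \in A \times \Delta_1$.

 For an arbitrary such pair, put $c = \varphi_v(h)^{-1} \pi(a)$.
 Conjugation by $(a,h)$ maps $T(\pi,u)$ into $T(\pi,v)$ if and only if
 \begin{equation} \label{condition}
  c \, \varphi_u(g) \, c^{-1} = \varphi_v(g) \qquad \text{for all } g \in \Delta_0.
 \end{equation}
 In that case it maps onto $T(\pi,v)$, as both groups have the same index in $A \times \Delta_0$.

 Applied to the translation by $1$, condition (\ref{condition}) gives $v = \pm u$.
 For $v = -u$, it is satisfied by $c = (0,-1)$.
 For $v = u$, it says that $c$ is central in $\Dih(\Z/q)$, which means $c = 1$ since $q \geq 3$ is odd.
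 Thus $\Aut(T(\pi,u))$ is the left-hand side of (\ref{rescale}) for $n = 1$.
\end{proof}

One family of finite groups supplies both a suitable $A$ and the countdowns.

\begin{definition}[$B(p,d)$]
 Let $p$ be a prime and $d \geq 3$ a divisor of $p-1$.
 Let $F_d \leq \GL_2(\F_p)$ be the group of monomial matrices whose non-zero entries $x, y$ satisfy $(x/y)^d = 1$.
 We set $B(p,d) = \F_p^2 \rtimes F_d$.
\end{definition}

The group $F_d$ contains the scalars, and its quotient by them is isomorphic to $\Dih(\Z/d)$.
So $B(p,d)$ is soluble, of order $2d(p-1)p^2$.

\begin{lemma} \label{countdown}
 The group $B(p,d)$ is centreless, and
 \begin{equation*}
  \Aut(B(p,d)) = B(p, \gcd(2d, p-1)).
 \end{equation*}
 In particular, $B(p,p-1)$ is complete.
\end{lemma}
\begin{proof}
 The translations form a normal Sylow subgroup, so Lemma~\ref{affine} applies, with $M^+ = M = \F_p^2$.
 It remains to find the normalizer of $F_d$.

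 Since $d \geq 3$, the group $\Dih(\Z/d)$ has only one cyclic subgroup of order $d$.
 A matrix that normalizes $F_d$ therefore normalizes the group of diagonal matrices in $F_d$.
 It then permutes their two common eigenlines and is monomial.
 The matrix $s$ that swaps the coordinates already lies in $F_d$.
 Finally, $\diag(x,y)$ conjugates $s$ to a matrix with entries $x/y$ and $y/x$, so it normalizes $F_d$ if and only if $(x/y)^{2d} = 1$.
\end{proof}

To run several towers side by side, we have to keep them from interacting.
Let us say that a soluble centreless group is \emph{of type $p$} if all its finite abelian normal subgroups are $p$-groups.
The group $B(p,d)$ is of type $p$, because a normal subgroup of order prime to $p$ centralizes $\F_p^2$, which is its own centralizer.
If $A = B(p,p-1)$, then $T(\pi,u)$ is of type $p$ too: each of its finite normal subgroups lies in $\ker \pi \times 1$ and is thus a normal subgroup of $A$.

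\begin{lemma} \label{product}
 Let $p_0, \ldots, p_r$ be distinct primes.
 Let $Y_i$ and $Y_i'$ be groups of type $p_i$, finite for $i \geq 1$.
 Then every isomorphism $\prod_i Y_i \to \prod_i Y_i'$ maps each $Y_i$ onto $Y_i'$.
\end{lemma}
\begin{proof}
 Use the isomorphism to identify the two products.
 As the centre is trivial, $Y_i$ is the centralizer of the product of the other $Y_k$.
 Centralizers in $\prod_j Y_j'$ are computed coordinatewise, so $Y_i = \prod_j (Y_i \cap Y_j')$.
 For $i \neq j$, the group $Y_i \cap Y_j'$ is finite, soluble, and normal in both $Y_i$ and $Y_j'$.
 If it were non-trivial, the last non-trivial term of its derived series would be both a $p_i$-group and a $p_j$-group.
 Hence $Y_i \leq Y_i'$, and equality follows by symmetry.
\end{proof}

\subsection{Normalizers}

Let $S$ be a non-abelian simple group.
For $H \leq \Out(S)$, write $S[H]$ for the preimage of $H$ in $\Aut(S)$.
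We recall the link between normalizers and automorphisms used in~\cite{thomas}.

\begin{lemma} \label{coding}
 The group $S[H]$ is centreless, and $S$ is its unique minimal normal subgroup.
 We have $\Aut(S[H]) = S[N_{\Out(S)}(H)]$, and $S[H] \cong S[H']$ if and only if $H$ and $H'$ are conjugate in $\Out(S)$.
\end{lemma}
\begin{proof}
 The first two claims hold because $S$ has trivial centralizer in $\Aut(S)$.
 An isomorphism $\alpha : S[H] \to S[H']$ thus restricts to some $\beta \in \Aut(S)$.
 For $g \in S[H]$, the elements $\alpha(g)$ and $\beta g \beta^{-1}$ act on $S$ in the same way, so they are equal.
 Every isomorphism is therefore conjugation by a unique element of $\Aut(S)$, and the remaining claims follow.
\end{proof}

In this setting, there is a torsion-free clock.
We allow $m = 0$, where congruence modulo $m$ means equality.

\begin{definition}[$\Theta_m$]
 For $m \geq 0$, let $\Theta_m = \Zh \rtimes (\Z \times m\Z)$, where $(a,b)$ acts as multiplication by $(-1)^a 2^b$.
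 For $k \in \Z$, let $J_k$ be its subgroup $2^{-k}\Z \rtimes (\Z \times 0)$.
\end{definition}

\begin{lemma} \label{clock}
 The normalizer of $J_k$ in $\Theta_m$ is $J_{k+1}$.
 The subgroups $J_k$ and $J_l$ are conjugate if and only if $k \equiv l \pmod m$.
\end{lemma}
\begin{proof}
 Conjugation by $(x,a,b)$ sends $J_k \cap \Zh$ to $2^{b-k}\Z$, and conjugation by $(0,0,b)$ sends $J_k$ to $J_{k-b}$.
 This proves the second claim and shows that the elements of the normalizer have $b = 0$.
 A translation $x$ conjugates $(0,1,0)$ to $(2x,1,0)$, so it normalizes $J_k$ if and only if $2x \in 2^{-k}\Z$.
\end{proof}

We also need countdowns in which infinitely many towers merge, while all groups stay finitely generated.
Free groups provide these.

\begin{lemma}[branching] \label{branching}
 Let $\Lambda$ be a free group of finite rank at least two, and let $H \leq \Lambda$ have finite index.
 For every sufficiently large prime $p$, there is a subgroup $H'$ of index $p$ in $H$ with $N_\Lambda(H') = H$.
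\end{lemma}
\begin{proof}
 Put $N = N_\Lambda(H)$.
 The finite group $N/H$ acts on $\Hom(H,\Q)$, whose dimension is the rank of $H$.
 Let $g \in N \setminus H$.
 Restriction identifies the fixed space of $g$ with $\Hom(\langle H, g \rangle, \Q)$.
 By Schreier's index formula, the rank of $\langle H, g \rangle$ is positive and smaller than that of $H$.
 So $g$ acts neither as $1$ nor as $-1$.

 A rational vector space is not a finite union of proper subspaces.
 We can therefore choose a non-zero $\chi : H \to \Z$ with $g\chi \neq \pm\chi$ for all $g \in N \setminus H$.
 The only possible rational eigenvalues of $g$ are $\pm 1$, so $\chi$ and $g\chi$ are linearly independent.
 Let $p > |\Lambda : H|$ be so large that, modulo $p$, the map $\chi$ is still non-zero and these finitely many pairs are still independent.
 Let $H'$ be the kernel of $\chi$ modulo $p$.

 In $N_\Lambda(H')/H'$, the subgroup $H/H'$ has order $p$ and index less than $p$.
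 It is thus the unique Sylow $p$-subgroup, and we get $N_\Lambda(H') \leq N$.
 An element $g \in N$ normalizes $H'$ if and only if $g\chi$ is a multiple of $\chi$ modulo $p$, which happens exactly for $g \in H$.
\end{proof}

\section{Groups with Prescribed Towers} \label{sec:main}

We begin with single cycles.
Fix $m \geq 1$, put $q = 2^m + 1$, and let $p$ be a prime with $p \equiv 1 \pmod q$.
Dividing out translations and scalars, and then reducing modulo $q$, gives a surjection
\begin{equation*}
 \pi_{m,p} : B(p,p-1) \to \Dih(\Z/(p-1)) \to \Dih(\Z/q).
\end{equation*}
For $k \in \Z$, we abbreviate $T_{m,p}(k) = T(\pi_{m,p}, 2^{-k})$.

\begin{theorem} \label{theorem-cycles}
 The groups $T_{m,p}(k)$ are soluble, centreless and virtually cyclic.
 They satisfy
 \begin{equation*}
  \Aut(T_{m,p}(k)) \cong T_{m,p}(k+1),
 \end{equation*}
 and $T_{m,p}(k) \cong T_{m,p}(l)$ if and only if $k \equiv l \pmod m$.
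 In particular, every $m \geq 1$ is the period of a virtually cyclic group.
\end{theorem}
\begin{proof}
 The group $B(p,p-1)$ is soluble, and it is complete by Lemma~\ref{countdown}.
 The kernel of $\pi_{m,p}$ contains all translations and the scalar $-1$, so its centralizer is trivial.
 Hence Lemma~\ref{halving} applies.
 It remains to note that $2$ has order $m$ in $(\Z/q)^\times / \{\pm 1\}$: we have $2^m \equiv -1$, while $1 < 2^j < q-1$ for $0 < j < m$.
\end{proof}

We now turn to arbitrary maps.

\begin{definition}[realization]
 A \emph{realization} of a map $f : X \to X$ is a family $(G_x)_{x \in X}$ of pairwise non-isomorphic groups such that $\Aut(G_x) \cong G_{f(x)}$ for all $x$.
\end{definition}

Two points $x$ and $x'$ lie in the same \emph{component} of $X$ if $f^i(x) = f^j(x')$ for some $i, j \geq 0$.
In a component $C$, choose a point $x_0$, taking it on the cycle if $C$ has one.
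Let $O = \{x_0, f(x_0), \ldots\}$ be its orbit.
Put $m = |O|$ if $C$ has a cycle, and $m = 0$ otherwise.
For $x \in C$ and $y \in C \setminus O$, define
\begin{align*}
 \ell(x) &= j - i \ \in \Z/m && \text{whenever } f^i(x) = f^j(x_0), \\
 v_y(x) &= j + 1 && \text{if } f^j(x) = y,
\end{align*}
and let $v_y(x) = 0$ if the orbit of $x$ avoids $y$.
These functions describe $f$ by one clock and a number of countdowns.

\begin{lemma} \label{coordinates}
 The functions $\ell$ and $v_y$ are well defined and satisfy
 \begin{equation*}
  \ell(f(x)) = \ell(x) + 1, \qquad v_y(f(x)) = \max(v_y(x) - 1, 0).
 \end{equation*}
 The function $\ell$ is injective on $O$, and every $x \in C$ is determined by $\ell(x)$ together with the numbers $v_y(x)$.
\end{lemma}
\begin{proof}
 We have $f^a(x_0) = f^b(x_0)$ if and only if $a \equiv b \pmod m$.
 If $f^i(x) = f^j(x_0)$ and $f^{i'}(x) = f^{j'}(x_0)$, then $f^{j+i'}(x_0) = f^{j'+i}(x_0)$.
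 So $\ell$ is well defined, and it is injective on $O$.
 A point $y \notin O$ does not lie on a cycle, so an orbit meets it at most once, and $v_y$ is well defined.
 The two equations follow from the definitions.
 Lastly, $v_y(x) = 1$ holds exactly for $y = x$.
 This recognizes and determines the points outside $O$.
\end{proof}

\begin{theorem} \label{theorem-universal}
 Every map $f : X \to X$ has a realization by centreless groups.
 If $X$ is countable, the groups can be taken finitely generated and torsion-free.
 If $X$ is finite, they can instead be taken soluble and virtually cyclic.
\end{theorem}
\begin{proof}
 In each case, we define $G_x$ for the points $x$ of one component $C$, with $O$, $m$, $\ell$ and $v_y$ as above, and we make sure that different components give different groups.
 Where necessary, $\ell(x)$ stands for an integer representing it.

 \smallskip
 \emph{Finite $X$.}
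 Here $m \geq 1$.
 Choose a prime $p \equiv 1 \pmod{2^m+1}$ and, for $y \in C \setminus O$, primes $p_y \equiv 1 \pmod{2^{|X|+2}}$.
 By Dirichlet's theorem, we can take all primes distinct, also across components.
 Define
 \begin{equation*}
  G_x = T_{m,p}(\ell(x)) \times \prod_{y \in C \setminus O} B\big(p_y, (p_y - 1)/2^{v_y(x)}\big).
 \end{equation*}
 As $v_y(x) \leq |X|$, the second argument of $B$ is always an integer of size at least $4$.
 The group $G_x$ is soluble, centreless and virtually cyclic.

 By Lemma~\ref{product}, its automorphism group can be computed factor by factor.
 Theorem~\ref{theorem-cycles} and Lemma~\ref{countdown} show that this replaces $\ell(x)$ by $\ell(x)+1$ and $v_y(x)$ by $\max(v_y(x)-1,0)$.
 By Lemma~\ref{coordinates}, the result is isomorphic to $G_{f(x)}$.

 Suppose that $G_x \cong G_{x'}$.
 The primes $r$ for which $G_x$ has a non-trivial finite normal $r$-subgroup are exactly $p$ and the $p_y$, so $x'$ lies in $C$ as well.
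 By Lemma~\ref{product}, corresponding factors are isomorphic.
 The first factor gives $\ell(x) = \ell(x')$ in $\Z/m$, and the orders of the others give $v_y(x) = v_y(x')$.
 Hence $x = x'$.

 \smallskip
 \emph{Countable $X$.}
 Choose a free group $\Lambda$ of finite rank at least two, using different ranks for different components.
 Put $H_x = \Lambda$ for $x \in O$.
 Every point reaches $O$ after finitely many steps, so we can enumerate $C \setminus O$ in such a way that $f(x)$ lies in $O$ or precedes $x$.
 Following this enumeration, use Lemma~\ref{branching} to choose proper subgroups $H_x < \Lambda$ of strictly increasing finite indices with
 \begin{equation*}
  N_\Lambda(H_x) = H_{f(x)}.
 \end{equation*}
 This equation holds for $x \in O$ as well.
 Now set
 \begin{equation*}
  Q = \Theta_m \times \Lambda, \qquad U_x = J_{\ell(x)} \times H_x.
 \end{equation*}
 By Lemma~\ref{clock}, the normalizer of $U_x$ in $Q$ is conjugate to $U_{f(x)}$.
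 The $U_x$ are pairwise non-conjugate: the index of $H_x$ identifies each point outside $O$, and $\ell$ separates the points of $O$.

 By (\ref{out}), there is a finitely generated torsion-free simple group $S$ with $\Out(S) \cong Q$.
 Let $G_x = S[U_x]$.
 By Lemma~\ref{coding}, these groups are centreless and realize $f$ on $C$.
 They are finitely generated and torsion-free, since $S$ and $U_x$ are.
 Finally, $G_x$ determines $S$, hence $Q$, and hence $\Lambda$ as the quotient of $Q$ by its largest soluble normal subgroup.
 It therefore determines the component.

 \smallskip
 \emph{Arbitrary $X$.}
 For $v \geq 0$, the subgroup $\Delta_{-v}$ has index $2^v$ in $\Delta_0$.
 A translation $x \in \Z$ normalizes it if and only if $2x \in 2^v \Z$, so its normalizer in $\Delta_0$ is $\Delta_{-\max(v-1,0)}$.
 Set
 \begin{equation*}
  Q = \Theta_m \times \prod_{y \in C \setminus O} \Delta_0 \times E, \qquad
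  U_x = J_{\ell(x)} \times \prod_{y \in C \setminus O} \Delta_{-v_y(x)} \times E.
 \end{equation*}
 Here $E$ is an auxiliary group, chosen so that the groups $Q$ of different components have different cardinalities.
 Normalizers and conjugacy of product subgroups are determined coordinatewise.
 By Lemmas~\ref{clock} and~\ref{coordinates}, the $U_x$ are thus pairwise non-conjugate, and the normalizer of $U_x$ is conjugate to $U_{f(x)}$.
 By (\ref{out}), we have $Q \cong \Out(S)$ for a simple group $S$, which is non-abelian since $Q$ is infinite.
 As before, the groups $G_x = S[U_x]$ realize $f$ on $C$ and determine $Q$.
\end{proof}

\section{Recurrent Hyperbolic Groups} \label{sec:hyperbolic}

The groups $T(\pi,u)$ may look like a special device.
We now show that nothing else can produce a cycle among centreless hyperbolic groups.
Throughout this section, $G$ is centreless, and $G = G_0 \trianglelefteq G_1 \trianglelefteq \cdots$ is its tower.

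Assume first that $G$ is infinite and virtually cyclic, with largest finite normal subgroup $K_0$.
If $G/K_0$ were infinite cyclic, a non-trivial power of a lift of its generator would be central.
So $G/K_0 \cong \Delta_0$ by (\ref{ends}).
The homomorphism
\begin{equation*}
 G_1 \to \Aut(G/K_0) \cong \Delta_1
\end{equation*}
has image $\Delta_0$ or $\Delta_1$.
Its kernel is finite, because an automorphism in it sends each member of a finite generating set to one of $|K_0|$ elements.
Thus $G_1$ is virtually cyclic, and this kernel is its largest finite normal subgroup.

By induction, every $G_n$ is virtually cyclic, with a largest finite normal subgroup $K_n$, and $G_{n+1}/K_{n+1}$ embeds in $\Aut(G_n/K_n)$.
As $K_n$ is characteristic in $G_n$, we have $K_n \leq K_{n+1}$, and it follows that $K_n \cap G_0 = K_0$.

\begin{lemma} \label{bounded}
 The orders of the groups $K_n$ are bounded.
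\end{lemma}
\begin{proof}
 Every subgroup of $G_0$ is generated by at most $t = |K_0| + 2$ elements.
 Fix $n$.
 Since $G_0$ has finite index in $G_n$, it contains an infinite cyclic subgroup $Z$ that is normal in $G_n$.
 We have $Z \cap K_n = 1$, so we may regard $K_n$ as a normal subgroup of the finite group $G_n/Z$.
 The subgroup $\bar G = G_0/Z$ is subnormal in $G_n/Z$, and $\bar G \cap K_n = K_0$.
 If $k \in K_n$ centralizes $\bar G$, then $[k,G_0] \leq K_n \cap Z = 1$, so $k = 1$ by (\ref{centralizer}).

 In view of (\ref{fitting}), every component of $K_n$ therefore lies in $\bar G$, and hence in $K_0$.

 Let $r$ be a prime and $P$ the largest normal $r$-subgroup of $K_n$.
 Let $U = O^r(\bar G)$ be the smallest normal subgroup of $\bar G$ whose quotient is an $r$-group.
 As $\bar G$ is subnormal of $r$-power index in $\bar G P$, we also have $U = O^r(\bar G P)$.
 So $P$ normalizes $U$, and
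 \begin{equation*}
  [U,P] \leq U \cap P \leq K_0.
 \end{equation*}
 The $r$-group $\bar G/U$ acts on the $r$-group $C_P(U)$ and fixes only the identity, which forces $C_P(U) = 1$.
 An element of $P$ is thus determined by its commutators with $t$ generators of $U$, and $|P| \leq |K_0|^t$.
 In particular, $P$ is trivial for $r > |K_0|^t$.

 We have bounded the order of $F^*(K_n)$ independently of $n$.
 Since this subgroup contains its centralizer in $K_n$, the order of $K_n$ is bounded too.
\end{proof}

\begin{theorem} \label{theorem-wielandt}
 Let $G$ be a centreless virtually cyclic group.
 Either some $\Aut^n(G)$ is complete, or there are $n_0 \geq 0$, an odd $q \geq 3$, and a surjection $\pi$ from a finite group onto $\Dih(\Z/q)$ such that
 \begin{equation*}
  \Aut^{n_0 + n}(G) \cong T(\pi, 2^{-n}) \qquad \text{for all } n \geq 0.
 \end{equation*}
 In both cases, the sequence of isomorphism types in the tower is eventually periodic.
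\end{theorem}
\begin{proof}
 Assume that no $G_n$ is complete.
 Then $G$ is infinite by (\ref{centralizer}).
 By Lemma~\ref{bounded}, we may drop finitely many terms and assume that all $K_n$ are equal to one group $K$.
 Now $G_{n+1}/K$ is a subgroup of $\Aut(G_n/K)$ that properly contains $G_n/K$, so it is all of $\Aut(G_n/K)$.
 Writing $G_\omega$ for the union of the tower, we can therefore identify $G_\omega/K$ with $\Delta$ in such a way that $G_n/K = \Delta_n$.

 Let $D$ be the centralizer of $K$ in the preimage of $\Zh$.
 It is normal and of finite index in $G_\omega$.
 The subgroup $D \cap K$ is central in $D$, with locally cyclic quotient, so $D$ is abelian.
 Its torsion subgroup is $D \cap K$.
 Put
 \begin{equation*}
  M = \{ d^{\,3|K|} \mid d \in D \}.
 \end{equation*}
 This is a normal subgroup of $G_\omega$.
 It meets $K$ trivially: if $d^{\,3|K|} \in K$, then $d$ has finite order, so $d \in K$ and $d^{\,3|K|} = 1$.
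 The image of $M$ in $\Zh$ has finite index and lies in $3\Zh$, so it is $q\Zh$ for an odd $q \geq 3$.

 Let $A = G_\omega/M$, which is finite, and let $\pi$ be its projection onto $G_\omega/KM = \Dih(\Z/q)$.
 Since $K \cap M = 1$, the natural map $G_\omega \to A \times \Delta$ is an isomorphism onto the group of pairs $(a,h)$ with $\pi(a) = \varphi_1(h)$.
 The subgroup $G_n$ corresponds to the pairs with $h \in \Delta_n$.
 By (\ref{rescale}), it is isomorphic to $T(\pi, 2^{-n})$, and this group depends only on $2^{-n}$ modulo $q$.
\end{proof}

\begin{theorem} \label{theorem-hyperbolic}
 A recurrent centreless hyperbolic group is complete or isomorphic to a group $T(\pi,u)$.
 In particular, it is infinite and virtually cyclic if its period is greater than one.
\end{theorem}
\begin{proof}
 Let $G_m \cong G$ with $m \geq 1$.
 Then $G$ occurs arbitrarily late in its own tower, so Theorem~\ref{theorem-wielandt} proves the claim if $G$ is virtually cyclic.
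 In the remaining cases we show that $G_0 = G_m$, which means that $G$ is complete.
 If $G$ has one end, this is (\ref{cohopf}).

 Let $G$ have infinitely many ends, and let $G_m$ act on a tree $\mathcal T$ as in (\ref{ends}).
 The stabilizer of an end of $\mathcal T$ is virtually cyclic.
 Indeed, translation towards the end is a homomorphism to $\Z$.
 Its kernel is an increasing union of subgroups of edge stabilizers, and these all have the same finite order.
 Consequently, no $G_n$ with $n \leq m$ fixes an end.

 We claim that no such $G_n$ has a proper invariant subtree, and we argue by downward induction.
 Suppose that this holds for $G_{n+1}$.
 If $G_n$ fixed a vertex, it would fix only one, as it is infinite, and this vertex would be fixed by $G_{n+1}$.
 So (\ref{trees}) gives a unique minimal $G_n$-invariant subtree.
 It is invariant under $G_{n+1}$ and hence equal to $\mathcal T$.

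 By (\ref{trees}), the finitely generated group $G_0$ has finitely many orbits of edges in $\mathcal T$.
 The edge stabilizers in $G_m$ are finite, so $G_0$ has finite index in $G_m$.
 As the two groups are isomorphic, (\ref{betti}) shows that the index is one.
\end{proof}

\section{Concluding Remarks} \label{sec:conclusions}

By~\cite{finite}, the groups of Theorem~\ref{theorem-cycles} cannot be replaced by finite ones when $m \geq 2$.
Having linear growth, they are thus as small as finitely generated examples can be.
Their finite normal subgroups are not essential: Remark~\ref{crystal} with $q = 2^m+1$ gives a crystallographic group of period $m$, and Theorem~\ref{theorem-universal} gives finitely generated torsion-free examples.

Finite quotients do not detect the cycles of Theorem~\ref{theorem-cycles}.
The profinite completion of $T(\pi,u)$ is the fibre product of $A$ with $\Dih(\widehat\Z)$, and every unit modulo $q$ lifts to a unit of $\widehat\Z$.
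All groups on one such cycle therefore have isomorphic completions, just like Baumslag's examples~\cite{baumslag}.

The last sentence of Theorem~\ref{theorem-universal} does not extend to countable $X$, since Theorem~\ref{theorem-wielandt} excludes infinite orbits for centreless virtually cyclic groups.
We have not determined whether finitely presented groups suffice for every countable $X$.
The results of Section~\ref{sec:hyperbolic} also assume a trivial centre, and we leave open the description of the recurrent infinite hyperbolic groups whose centre is non-trivial.

\end{document}
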